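\documentclass{amsart}

\usepackage{amssymb}
\usepackage[a4paper, margin=3cm]{geometry}

\newcommand\R{{\mathbb{R}}}
\newcommand\BL{\operatorname{BL}}
\newcommand\BLg{\operatorname{BL}_{\mathrm{g}}}
\newcommand{\datum}{\mathbf}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}
\title{The nonlinear Brascamp--Lieb inequality via mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the nonlinear Brascamp--Lieb inequality of Bennett, Bez, Buschenhenke, Cowling and Flock, with its sharp constant.
The proof is a single change of variables, modelled on Barthe's proof of the linear inequality, and needs neither induction on scales nor an effective form of Lieb's theorem.
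The key point is that a Lipschitz convex function composed with a $C^2$ map becomes convex again on adding a fixed quadratic, whose gradient is negligible on a small ball.
As an application we obtain a weighted inequality for maps that may degenerate.
\end{abstract}

\maketitle

\section{Introduction}

The Brascamp--Lieb inequality \cite{BL} places the inequalities of H\"older, Loomis--Whitney and Young in one framework.
Given linear surjections $L_j:\R^n\to\R^{n_j}$ and exponents $p_j\in[0,1]$, for $1\leq j\leq m$, it reads
\begin{equation}\label{BL}
\int_{\R^n}\prod_{j=1}^m f_j^{p_j}(L_jx)\,dx
\leq \BL(\datum{L},\datum{p})\prod_{j=1}^m\left(\int_{\R^{n_j}}f_j\right)^{p_j}.
\end{equation}
The pair $(\datum{L},\datum{p})=((L_j),(p_j))$ is called a \emph{Brascamp--Lieb datum}, and $\BL(\datum{L},\datum{p})\in(0,\infty]$ is the least constant that serves for all nonnegative integrable $f_j$; see \cite{BCCT} for the general theory.
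Problems in harmonic analysis and dispersive equations call for a version of \eqref{BL} with nonlinear maps.
The purpose of this paper is to give a short proof of the following theorem of Bennett, Bez, Buschenhenke, Cowling and Flock \cite[Theorem 1.1]{BBBCF}.

\begin{theorem}\label{main}
Let $(\datum{L},\datum{p})$ be a Brascamp--Lieb datum and let $\epsilon>0$.
For $1\leq j\leq m$, let $B_j$ be a $C^2$ submersion from a neighbourhood of $x_0\in\R^n$ to $\R^{n_j}$, with $dB_j(x_0)=L_j$.
Then $x_0$ has a neighbourhood $U$ such that, for all nonnegative $f_j\in L^1(\R^{n_j})$,
\begin{equation}\label{nlbl}
\int_U\prod_{j=1}^m f_j^{p_j}(B_j(x))\,dx
\leq(1+\epsilon)\BL(\datum{L},\datum{p})\prod_{j=1}^m\left(\int_{\R^{n_j}}f_j\right)^{p_j}.
\end{equation}
\end{theorem}

Inequalities of this kind were first obtained for data of Loomis--Whitney type \cite{BCW,BHT,BB,CHV}, and later for general data with a loss of derivatives \cite{BBFL} and for simple data \cite{BBBF}.
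The proof of Theorem \ref{main} in \cite{BBBCF} is an induction on scales.
The losses at the successive scales must be summable, and this requires an effective form of Lieb's theorem, giving gaussian near-extremisers of polynomially bounded eccentricity.
Duncan \cite{DuncanBall} recast the induction in terms of heat flow and obtained a rate in \eqref{nlbl}, using a strengthening of the same effective theorem.
We know of no earlier proof that avoids induction on scales, even with an unspecified finite constant in \eqref{nlbl}.

Gaussians enter our proof through the quantities
\begin{equation}\label{BLg}
\BLg(\datum{L},\datum{p};\datum{A})
=\frac{\prod_{j}\det(A_j)^{p_j/2}}{\det\bigl(\sum_{j}p_jL_j^*A_jL_j\bigr)^{1/2}},
\qquad
\BLg(\datum{L},\datum{p})=\sup_{\datum{A}}\BLg(\datum{L},\datum{p};\datum{A}).
\end{equation}
Here $\datum{A}=(A_j)$ runs over tuples of positive definite matrices, the $L_j$ may be any linear maps, and the quotient is $\infty$ if its denominator vanishes.
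Testing \eqref{BL} on $f_j(y)=\exp(-\pi\langle A_jy,y\rangle)$ shows that $\BLg(\datum{L},\datum{p})\leq\BL(\datum{L},\datum{p})$.
Lieb's theorem \cite{Lieb} says that equality holds, but we shall not need this.

\begin{notation}
Factors with $p_j=0$ play no role, so we assume that every $p_j$ is positive.
We write $\nabla^2\phi$ for the Hessian of $\phi$, $d\datum{B}(x)$ for the tuple $(dB_j(x))$, and $\|d^2B_j(x)\|$ for $\sup_{|v|=1}|d^2B_j(x)(v,v)|$.
\end{notation}

Our approach follows the mass transport proof of Lieb's theorem given by Barthe \cite{Barthe}.
The following piece of calculus is what makes it work for nonlinear maps.

\begin{proposition}\label{key}
Let $U\subseteq\R^n$ be an open ball centred at $x_0$, let $B_j:U\to\R^{n_j}$ be $C^2$ maps, and let $\phi_j$ be smooth convex functions on $\R^{n_j}$ with $|\nabla\phi_j|\leq R$.
If $K>R\sum_jp_j\sup_U\|d^2B_j\|$, then
\begin{equation}\label{Theta}
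\Theta(x)=\sum_{j=1}^m p_j\,dB_j(x)^*\nabla\phi_j(B_j(x))+K(x-x_0)
\end{equation}
is a $C^1$ diffeomorphism from $U$ onto its image, $\det d\Theta>0$, and for all $x\in U$,
\begin{equation}\label{jac}
\prod_{j=1}^m\bigl(\det\nabla^2\phi_j(B_j(x))\bigr)^{p_j}
\leq\BLg(d\datum{B}(x),\datum{p})^2\det d\Theta(x).
\end{equation}
\end{proposition}

The functions $\phi_j$ are supplied by the next statement.

\begin{proposition}\label{transport}
Let $R>0$, and let $f$ and $g$ be strictly positive functions on $\R^d$, with $f$ integrable, $g$ continuous and $\int_{\R^d}f=\int_{|y|\leq R}g$.
Then there are smooth convex functions $\phi^k$ on $\R^d$, with $|\nabla\phi^k|\leq R$, such that
$g(\nabla\phi^k)\det\nabla^2\phi^k\to f$
almost everywhere as $k\to\infty$.
\end{proposition}

Proposition \ref{transport} is a mollified form of the classical theorem of Brenier and McCann, recalled as Theorem \ref{BM} below.
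That is the only result we quote beyond calculus, linear algebra and basic measure theory.
In particular, we use no regularity theory for the Monge--Amp\`ere equation.

\subsubsection*{Structure of the paper}
Section \ref{Sect:app} contains an application of the two propositions, and Section \ref{Sect:strategy} outlines the argument; neither is needed later.
The propositions are proved in Section \ref{Sect:potentials}, and Theorem \ref{main} in Section \ref{Sect:proof}.

\section{An application}\label{Sect:app}

If the sharp constant is not required, the two propositions immediately give an inequality on any ball, with no nondegeneracy hypothesis.
Let $\omega_d$ be the volume of the unit ball in $\R^d$.

\begin{corollary}\label{weighted}
Let $U\subseteq\R^n$ be an open ball of radius $r$, and let $B_j:U\to\R^{n_j}$ be $C^2$ maps for which
$S=\sum_jp_j(\sup_U\|dB_j\|+r\sup_U\|d^2B_j\|)$ is finite.
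Then, for all nonnegative $f_j\in L^1(\R^{n_j})$,
\[
\int_U\prod_{j=1}^m f_j^{p_j}(B_j(x))\,\frac{dx}{\BLg(d\datum{B}(x),\datum{p})^2}
\leq\omega_nS^n\prod_{j=1}^m\left(\frac1{\omega_{n_j}}\int_{\R^{n_j}}f_j\right)^{p_j}.
\]
\end{corollary}

\begin{proof}
The weight is an infimum of continuous functions, so it is measurable.
It vanishes wherever some $dB_j(x)$ is not surjective, as one sees by letting $A_j$ grow in a direction orthogonal to the range.
We may therefore integrate over the open set $U'$ on which all the $B_j$ are submersions, and there preimages of null sets are null.
Proposition \ref{key} with $R=1$ gives
\[
\int_{U'}\prod_{j=1}^m\bigl(\det\nabla^2\phi_j(B_j(x))\bigr)^{p_j}\frac{dx}{\BLg(d\datum{B}(x),\datum{p})^2}
\leq|\Theta(U)|\leq\omega_n\Bigl(\sum_{j=1}^mp_j\sup_U\|dB_j\|+Kr\Bigr)^n.
\]
The right-hand side tends to $\omega_nS^n$ as $K$ decreases to $\sum_jp_j\sup_U\|d^2B_j\|$.
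By Proposition \ref{transport} with $g=1$ and Fatou's lemma, $\det\nabla^2\phi_j$ may be replaced by any strictly positive $f_j$ of integral $\omega_{n_j}$.
The general case follows by homogeneity and approximation from above.
\end{proof}

For algebraic maps, Duncan \cite{DuncanAlg} proved such an inequality with the first power of the Brascamp--Lieb constant in the denominator, and a bound depending on the degrees.
With a bound depending only on $S$, the power $2$ cannot be lowered.
To see this, take $n=m=p_1=1$, $U=(-1,1)$, $B_1(x)=k^{-2}\sin(kx)$ and $f_1$ the indicator function of $[-k^{-2},k^{-2}]$, and let $k\to\infty$.

\section{The proof strategy}\label{Sect:strategy}

We first recall Barthe's argument for linear maps.
One transports each $f_j$ to a gaussian $g_j$ by the gradient of a convex function, so that $f_j=g_j(\nabla\phi_j)\det\nabla^2\phi_j$, and changes variables by the gradient of the convex function $\sum_jp_j\,\phi_j\circ L_j$.
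The definition of $\BLg$, with $A_j=\nabla^2\phi_j(L_jx)$, bounds the product of the determinants by $\BLg^2$ times the Jacobian.
What remains is a gaussian integral, which is close to $\BLg^{-1}$ if the $g_j$ are well chosen.

For nonlinear maps, $\sum_jp_j\,\phi_j\circ B_j$ is no longer convex, since its Hessian contains the extra terms $\langle\nabla\phi_j,d^2B_j\rangle$.
But these involve only \emph{first} derivatives of the $\phi_j$.
If we truncate the $g_j$ to a ball of radius $R$, then $|\nabla\phi_j|\leq R$, however rough the $f_j$ may be.
Adding $\frac K2|x-x_0|^2$, with $K$ independent of the $f_j$, then restores convexity.
(This is the familiar reason why such compositions are semiconvex; see \cite{CS}.)
The added term can only increase the Jacobian, and it moves each image point by $K|x-x_0|$.
Since $U$ is chosen after the gaussians, $R$ and $K$, this displacement is as small as we like.
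Thus one near-extremiser suffices, and its eccentricity is irrelevant.

\section{Convex potentials and the proofs of Propositions \ref{key} and \ref{transport}}\label{Sect:potentials}

\begin{proof}[Proof of Proposition \ref{key}]
The map $\Theta$ is the gradient of the $C^2$ function
\[
\Phi(x)=\sum_{j=1}^mp_j\phi_j(B_j(x))+\frac K2|x-x_0|^2.
\]
Fix $x\in U$, and put $H_j=\nabla^2\phi_j(B_j(x))$ and $H=\sum_jp_j\,dB_j(x)^*H_j\,dB_j(x)$; these matrices are positive semidefinite.
For $v\neq0$, the chain rule and the choice of $K$ give
\[
\langle\nabla^2\Phi(x)v,v\rangle
=\langle Hv,v\rangle+\sum_{j=1}^mp_j\bigl\langle\nabla\phi_j(B_j(x)),d^2B_j(x)(v,v)\bigr\rangle+K|v|^2
>\langle Hv,v\rangle.
\]
Hence $d\Theta(x)=\nabla^2\Phi(x)$ is positive definite and $\det d\Theta(x)\geq\det H$.
Since $U$ is convex, $\Phi$ is strictly convex, so $\Theta$ is injective and is therefore a diffeomorphism onto its image.
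If some $H_j$ is singular, or if $\BLg(d\datum{B}(x),\datum{p})=\infty$, then \eqref{jac} is trivial.
Otherwise, taking $A_j=H_j$ in \eqref{BLg} gives
$\prod_j\det(H_j)^{p_j}\leq\BLg(d\datum{B}(x),\datum{p})^2\det H$, and \eqref{jac} follows.
\end{proof}

In the next theorem, the existence of $\phi$ is due to Brenier \cite{Brenier} and McCann \cite{McCann95}, the expansion is Alexandrov's theorem, and the equation is due to McCann \cite{McCann97}.
A textbook reference is \cite[Theorems 2.32 and 4.8]{Villani}.

\begin{theorem}[Brenier, McCann]\label{BM}
Let $f$ and $h$ be nonnegative integrable functions on $\R^d$ with the same positive integral.
Then there is a convex function $\phi:\R^d\to\R\cup\{+\infty\}$ whose gradient pushes $f\,dx$ forward to $h\,dy$.
At $f\,dx$-almost every point $x$, the function $\phi$ is finite, there is a symmetric matrix $H(x)$ such that
\begin{equation}\label{taylor}
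\phi(x+v)=\phi(x)+\langle\nabla\phi(x),v\rangle+\tfrac12\langle H(x)v,v\rangle+o(|v|^2)
\quad\text{as }v\to0,
\end{equation}
and $h(\nabla\phi(x))\det H(x)=f(x)$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{transport}]
Apply Theorem \ref{BM} with $h=g$ on $\{|y|\leq R\}$ and $h=0$ elsewhere.
As $f>0$, the convex function $\phi$ is finite almost everywhere, hence finite everywhere and locally Lipschitz.
Moreover $|\nabla\phi|\leq R$ and $g(\nabla\phi)\det H=f$ almost everywhere.

Let $\rho$ be a smooth even probability density supported in the unit ball, and set $\rho_k=k^d\rho(k\,\cdot)$ and $\phi^k=\phi*\rho_k$.
Then $\phi^k$ is smooth and convex, and $|\nabla\phi^k|\leq R$.
At a point $x$ where \eqref{taylor} holds, write $\phi=P+E$, where $P$ is the Taylor polynomial and $E(x+v)=o(|v|^2)$.
The function $P*\rho_k-P$ is constant, while for $i=1,2$,
\[
|\nabla^i(E*\rho_k)(x)|\leq\|\nabla^i\rho_k\|_1\sup_{|v|\leq1/k}|E(x+v)|=o(k^{i-2}).
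\]
Thus $\nabla\phi^k(x)\to\nabla\phi(x)$ and $\nabla^2\phi^k(x)\to H(x)$, and the result follows from the continuity of $g$.
\end{proof}

\section{The nonlinear Brascamp--Lieb inequality}\label{Sect:proof}

There is nothing to prove if $\BL(\datum{L},\datum{p})=\infty$, so from now on
\[
\Lambda:=\BLg(\datum{L},\datum{p})\leq\BL(\datum{L},\datum{p})<\infty.
\]
We shall prove \eqref{nlbl} with $\Lambda$ in place of $\BL(\datum{L},\datum{p})$.

\subsection{Gaussian preliminaries}
We need two known facts from linear algebra, and include their proofs.
The first, together with its proof, is due to Bennett, Bez, Cowling and Flock \cite{BBCF}, building on \cite{Barthe}.

\begin{lemma}\label{usc}
If $\kappa>1$, then $\BLg(\datum{L}',\datum{p})\leq\kappa\Lambda$ for all $\datum{L}'$ sufficiently close to $\datum{L}$.
\end{lemma}

\begin{proof}
If not, there are $\datum{L}^k\to\datum{L}$ and $\datum{A}^k$ with $\BLg(\datum{L}^k,\datum{p};\datum{A}^k)>\kappa\Lambda$.
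Write $A_j^k=\sum_ia_{ji}^k\,e_{ji}^k(e_{ji}^k)^*$, where $a_{ji}^k>0$ and $(e_{ji}^k)_i$ is an orthonormal basis of $\R^{n_j}$.
Passing to a subsequence, we may assume that $e_{ji}^k\to e_{ji}$.
The matrix $\widetilde A_j^k=\sum_ia_{ji}^k\,e_{ji}e_{ji}^*$ has the same determinant as $A_j^k$.
By the Cauchy--Binet formula,
\[
\det\Bigl(\sum_jp_j(L_j^k)^*A_j^kL_j^k\Bigr)=\sum_Id_I^k\prod_{(j,i)\in I}p_ja_{ji}^k,
\qquad
d_I^k=\det\bigl(((L_j^k)^*e_{ji}^k)_{(j,i)\in I}\bigr)^2,
\]
where $I$ runs over the sets of $n$ pairs $(j,i)$.
The same formula holds for $\det(\sum_jp_jL_j^*\widetilde A_j^kL_j)$, with $d_I^k$ replaced by its limit $d_I$.
For large $k$ we have $d_I^k\geq\kappa^{-2}d_I$ for every $I$: this is trivial if $d_I=0$, and follows from convergence otherwise.
Comparing the two sums term by term gives
$\BLg(\datum{L}^k,\datum{p};\datum{A}^k)\leq\kappa\BLg(\datum{L},\datum{p};\widetilde{\datum{A}}^k)\leq\kappa\Lambda$,
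a contradiction.
\end{proof}

The second fact is from \cite{Barthe}.
Given $\datum{A}$, the matrix $M=\sum_jp_jL_j^*A_jL_j$ is positive definite because $\Lambda<\infty$.
We define probability densities on $\R^{n_j}$ and $\R^n$ by
\begin{equation}\label{gaussians}
g_j(y)=\frac{\exp(-\pi\langle A_j^{-1}y,y\rangle)}{\det(A_j)^{1/2}},
\qquad
G(z)=\frac{\exp(-\pi\langle M^{-1}z,z\rangle)}{\det(M)^{1/2}}.
\end{equation}

\begin{lemma}\label{dual}
If $y_j\in\R^{n_j}$ and $z=\sum_jp_jL_j^*y_j$, then
$\prod_jg_j^{p_j}(y_j)\leq G(z)/\BLg(\datum{L},\datum{p};\datum{A})$.
\end{lemma}

\begin{proof}
Put $w=M^{-1}z$. Completing the square in each summand,
\[
\langle M^{-1}z,z\rangle=2\langle z,w\rangle-\langle Mw,w\rangle
=\sum_jp_j\bigl(2\langle y_j,L_jw\rangle-\langle A_jL_jw,L_jw\rangle\bigr)
\leq\sum_jp_j\langle A_j^{-1}y_j,y_j\rangle.
\]
The claim now follows from \eqref{gaussians} and \eqref{BLg}.
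\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\kappa=(1+\epsilon)^{1/5}$.
We make four choices in turn, none of which involves the $f_j$.
\begin{enumerate}
\item Choose $\datum{A}$ with $\BLg(\datum{L},\datum{p};\datum{A})\geq\Lambda/\kappa$, and define $g_j$ and $G$ by \eqref{gaussians}.
\item Choose $R$ so large that the numbers $c_j=\int_{|y|\leq R}g_j$ satisfy $\prod_jc_j^{p_j}\geq1/\kappa$.
\item Using the uniform continuity of $\log G$ on bounded sets, choose $\eta>0$ such that $G(z)\leq\kappa G(z')$ whenever $|z|\leq R\sum_jp_j\|L_j\|$ and $|z-z'|\leq\eta$.
\item Fix an open ball $U_0$ centred at $x_0$ on which the $B_j$ are submersions with bounded second derivatives, and set $K=1+R\sum_jp_j\sup_{U_0}\|d^2B_j\|$.
Using Lemma \ref{usc}, choose a concentric open ball $U\subseteq U_0$ so small that, for all $x\in U$,
\begin{equation}\label{small}
\BLg(d\datum{B}(x),\datum{p})\leq\kappa\Lambda
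\quad\text{and}\quad
R\sum_{j=1}^mp_j\|dB_j(x)-L_j\|+K|x-x_0|\leq\eta.
\end{equation}
\end{enumerate}

We first treat inputs of the form $F_j=g_j(\nabla\phi_j)\det\nabla^2\phi_j$, where $\phi_j$ is smooth and convex with $|\nabla\phi_j|\leq R$.
Let $\Theta$ be given by \eqref{Theta}.
For $x\in U$, put $y_j=\nabla\phi_j(B_j(x))$ and $z=\sum_jp_jL_j^*y_j$.
Then $|z|\leq R\sum_jp_j\|L_j\|$, and $|z-\Theta(x)|\leq\eta$ by \eqref{small}.
Lemma \ref{dual} and choices (1) and (3) give
\[
\prod_{j=1}^mg_j^{p_j}(y_j)\leq\frac{\kappa}{\Lambda}G(z)\leq\frac{\kappa^2}{\Lambda}G(\Theta(x)),
\]
while Proposition \ref{key} and \eqref{small} give
\[
\prod_{j=1}^m\bigl(\det\nabla^2\phi_j(B_j(x))\bigr)^{p_j}\leq\kappa^2\Lambda^2\det d\Theta(x).
\]
Multiplying these bounds and changing variables, we obtain
\begin{equation}\label{smooth}
\int_U\prod_{j=1}^mF_j^{p_j}(B_j(x))\,dx
\leq\kappa^4\Lambda\int_UG(\Theta(x))\det d\Theta(x)\,dx
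=\kappa^4\Lambda\int_{\Theta(U)}G\leq\kappa^4\Lambda.
\end{equation}

Now let each $f_j$ be strictly positive with integral $c_j$.
By Proposition \ref{transport}, $f_j$ is the almost everywhere limit of functions $F_j^k$ of the form just treated.
A submersion is locally a projection in suitable $C^1$ coordinates, so the preimage of a null set under $B_j$ is null.
Hence $F_j^k\circ B_j\to f_j\circ B_j$ almost everywhere on $U$.
By Fatou's lemma, \eqref{smooth} and choice (2),
\[
\int_U\prod_{j=1}^mf_j^{p_j}(B_j(x))\,dx\leq\kappa^4\Lambda
\leq(1+\epsilon)\Lambda\prod_{j=1}^m\left(\int_{\R^{n_j}}f_j\right)^{p_j}.
\]
By homogeneity, the outer inequality holds for all strictly positive integrable $f_j$.
For nonnegative $f_j$, apply it to $f_j+sg_j$ and let $s\to0^+$.
This proves Theorem \ref{main}. \qed

\begin{remark*}
As in \cite{BBBCF}, the radius of $U$ depends only on $(\datum{L},\datum{p})$, $\epsilon$, the radius of $U_0$ and a bound for the second derivatives of the $B_j$ on $U_0$.
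It may also be taken locally uniform in $\datum{L}$.
Indeed, the maps $d\datum{B}(x)$ are compared with $\datum{L}$ only through \eqref{small}, so one radius works whenever $d\datum{B}(x_0)=\datum{L}'$ is close enough to $\datum{L}$.
For such $\datum{L}'$ we have $\Lambda\leq\kappa^2\BLg(\datum{L}',\datum{p};\datum{A})\leq\kappa^2\BL(\datum{L}',\datum{p})$, by choice (1) and continuity.
It is also remarked in \cite{BBBCF} that induction on scales extends Theorem \ref{main} to $C^{1,\theta}$ maps.
Our argument uses the bound on second derivatives, and does not give that extension for $\theta<1$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{Barthe}
F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{BHT}
I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. \textbf{26} (2010), 707--728.

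\bibitem{BB}
J. Bennett and N. Bez, \emph{Some nonlinear Brascamp--Lieb inequalities and applications to harmonic analysis}, J. Funct. Anal. \textbf{259} (2010), 2520--2556.

\bibitem{BBBCF}
J. Bennett, N. Bez, S. Buschenhenke, M. G. Cowling and T. C. Flock, \emph{On the nonlinear Brascamp--Lieb inequality}, Duke Math. J. \textbf{169} (2020), 3291--3338.

\bibitem{BBBF}
J. Bennett, N. Bez, S. Buschenhenke and T. C. Flock, \emph{The nonlinear Brascamp--Lieb inequality for simple data}, arXiv:1801.05214.

\bibitem{BBCF}
J. Bennett, N. Bez, M. G. Cowling and T. C. Flock, \emph{Behaviour of the Brascamp--Lieb constant}, Bull. Lond. Math. Soc. \textbf{49} (2017), 512--518.

\bibitem{BBFL}
J. Bennett, N. Bez, T. C. Flock and S. Lee, \emph{Stability of the Brascamp--Lieb constant and applications}, Amer. J. Math. \textbf{140} (2018), 543--569.

\bibitem{BCCT}
J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

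\bibitem{BCW}
J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. \textbf{12} (2005), 443--457.

\bibitem{BL}
H. J. Brascamp and E. H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976), 151--173.

\bibitem{Brenier}
Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{CS}
P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, Boston, 2004.

\bibitem{CHV}
A. Carbery, T. S. H\"anninen and S. I. Valdimarsson, \emph{Multilinear duality and factorisation for Brascamp--Lieb-type inequalities}, J. Eur. Math. Soc. \textbf{25} (2023), 2057--2125.

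\bibitem{DuncanAlg}
J. Duncan, \emph{An algebraic Brascamp--Lieb inequality}, arXiv:2001.03141.

\bibitem{DuncanBall}
J. Duncan, \emph{A nonlinear variant of Ball's inequality}, arXiv:2101.07672.

\bibitem{Lieb}
E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{McCann95}
R. J. McCann, \emph{Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. \textbf{80} (1995), 309--323.

\bibitem{McCann97}
R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{Villani}
C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics 58, Amer. Math. Soc., Providence, RI, 2003.

\end{thebibliography}

\end{document}
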